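# A short proof of Greenblatt's Newton polyhedron smoothing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Greenblatt's theorem on $L^p$ Sobolev smoothing for fractional Radon transforms over real analytic hypersurfaces. Every limit of the normalized coordinate rescalings of the phase is a rescaled face polynomial. The operator is therefore an average of dilates of operators that are uniformly of finite type, and the theorem follows from van der Corput's lemma and Riesz–Thorin interpolation.

## 1. Introduction

### The theorem

Let $S(t)=\sum_\gamma c_\gamma t^\gamma\not\equiv0$ be real analytic near $0\in\mathbb R^n$, with $S(0)=0$ and $\nabla S(0)=0$. Split $t$ into blocks $\mathbf t_j\in\mathbb R^{l_j}$, $1\le j\le m$. Fix $0\le\alpha_j<l_j$, and put
$$w(t)=\prod_j|\mathbf t_j|^{-\alpha_j},\qquad d\mu=w(t)\,dt .$$
Let $K$ be $C^1$ off the coordinate hyperplanes, with
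$$|K(t)|\le Cw(t),\qquad |t_i\,\partial_iK(t)|\le Cw(t)\quad(1\le i\le n).\tag{1}$$
We study the operator
$$Tf(x)=\int_{\mathbb R^n}f\big(x-(t,S(t))\big)K(t)\,dt,\qquad x\in\mathbb R^{n+1}.$$

The Newton polyhedron $N$ is the convex hull of the sets $\gamma+[0,\infty)^n$ with $c_\gamma\neq0$. Let $\mathcal V$ be its finite set of vertices. Write $|t^\gamma|=\prod_i|t_i|^{\gamma_i}$, also for real $\gamma$, and set
$$S^*(t)=\sum_{v\in\mathcal V}|t^v|.$$
For a compact face $F$ of $N$, let $S_F(t)=\sum_{\gamma\in F}c_\gamma t^\gamma$. Let $o(S)$ be the largest order of a zero of any $S_F$ in $(\mathbb R\setminus\{0\})^n$, or $0$ if there are no such zeros.

For a cube $Q=[-r,r]^n$, define
$$a_0=\sup\big\{a\ge0:\ \mu\{t\in Q:S^*(t)<\varepsilon\}=O(\varepsilon^a)\text{ as }\varepsilon\to0\big\}.\tag{2}$$
This does not depend on $r$, because $w$ is homogeneous and $S^*(rt)\approx S^*(t)$ for fixed $r$. In [1], $a_0$ is introduced through a two-sided estimate $\approx\varepsilon^{a_0}|\log\varepsilon|^{d_0}$ for this measure, so it is the same number. We need only (2). Finally, put
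$$k=\max(o(S),2),\qquad g=\min(a_0,\,l_1-\alpha_1,\dots,l_m-\alpha_m),\qquad \sigma_p=\frac2k\min\Big(\frac1p,\,1-\frac1p\Big).$$

**Theorem** (Greenblatt [1, Theorem 1.1]). *There is a neighborhood $V$ of $0$ such that the following hold whenever $K$ is supported in $V$ and satisfies (1), and $1<p<\infty$.*

*(A) If $0<\beta<\min(g,\sigma_p)$, then $T:L^p(\mathbb R^{n+1})\to L^p_\beta(\mathbb R^{n+1})$ is bounded.*

*(B) Suppose that $g<1$, that $K\ge0$, and that $K\ge cw$ almost everywhere near $0$ for some $c>0$. If $T:L^p\to L^p_\beta$ is bounded, then $\beta\le g$.*

The condition $0<\beta<\sigma_p$ says exactly that $(1/p,\beta)$ lies in the open triangle of [1], with vertices $(0,0)$, $(1,0)$ and $(\frac12,\frac1k)$.

### Previous work

Sharp results for plane curves are due to Christ [9] and Seeger [10]. The unweighted $L^2$ case of the theorem is in [2] and extends work of Varchenko [11].

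The only proof of the full theorem that I know is the one in [1]. It imports its main geometric input from [2, Lemma 3.7]: each dyadic rectangle can be subdivided so that a derivative of $S$ is large on each piece. The paper [2] in turn builds on the resolution of singularities methods of [3]. The proof in [1] also uses sublevel set asymptotics from [3], a damped analytic family of operators, a second subdivision adapted to the damping factor, and separate estimates in two frequency regions.

Greenblatt later proved $L^p\to L^q_s$ extensions [4], a companion theorem for smooth densities [5], and a theorem for more general weights when $n=2$ [6]. The last two also rest on resolution of singularities. For nondegenerate phases, Gilula [8] reproved Varchenko's scalar estimate by real-variable lower bounds on dyadic boxes.

### What is new

The contribution is a simpler proof, which uses no result from these papers.

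* One compactness argument (§2) replaces the imported subdivision lemma. It treats all frequency directions at once.
* One averaging identity, (6), replaces the dyadic rectangles and both subdivisions. Part (A) then reduces to the finiteness of a single integral. No damping, analytic family or sublevel set asymptotics are needed.
* Part (B) follows by testing against a Gaussian.

The complete proof is §§2–4. Section 5 is an optional complement, which strictly enlarges the range in (A) when $o(S)\ge3$. The appendix, also optional, rederives the asymptotics by which [1] defines $a_0$.

Several underlying ideas are known. Lemma 1 is a form of the correspondence between the faces of a polytope and the orbits in the closure of a torus orbit [12, Ch. 5]. Comparing a function with its vertex monomials through its face polynomials goes back to Mikhailov and Gindikin; see [13]. Interpolating piece by piece before summing is standard, and is done in [5, 6].

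### Tools

We use Riesz–Thorin interpolation, Bernstein's inequality, the fact that $L^p$ Fourier multipliers are bounded functions, and the following textbook facts.

*Van der Corput's lemma* [14, p. 334]. If $\Phi$ is real, $d\ge2$, and $|\Phi^{(d)}|\ge A>0$ on an interval $I$, then
$$\Big|\int_Ie^{i\Phi}\psi\Big|\le C_d\,A^{-1/d}\Big(\sup_I|\psi|+\int_I|\psi'|\Big).$$

*Polyhedra.* We have $N=\operatorname{conv}\mathcal V+[0,\infty)^n$. A nonempty set $F\subset N$ is a face precisely when it has this property: an interior point of a segment in $N$ lies in $F$ if and only if both endpoints do. Each face is the set where some linear form $\kappa\cdot\gamma$ attains its minimum on $N$. If the face is bounded, then all $\kappa_i>0$, since $N+[0,\infty)^n=N$.

We write $tu=(t_1u_1,\dots,t_nu_n)$, $\mathbf 1=(1,\dots,1)$ and $\Omega_r=\{t:0<|t_i|\le r\text{ for all }i\}$. Implicit constants never depend on $t$ or on the frequency.

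## 2. The rescaled phases

For $t\in\Omega_r$ and $u\in[0,2]^n$, put
$$\phi_t(u)=\frac{S(tu)}{S^*(t)} .$$

**Lemma 1.** *If $r$ is small, the following hold.*

*(a) The function $\phi_t$ and each of its derivatives are bounded on $[0,2]^n$, uniformly in $t\in\Omega_r$.*

*(b) Every sequence $t\to0$ in $\Omega_r$ has a subsequence along which $\phi_t(u)$ converges, with all derivatives, to $A\,S_F(bu)$. Here $F$ is a compact face of $N$, $A>0$, and $b\in(\mathbb R\setminus\{0\})^n$.*

*Proof.* Choose $r\le1$ with $\sum|c_\gamma|(3r)^{|\gamma|}<\infty$, where $|\gamma|=\sum_i\gamma_i$. For $\gamma\in N$, let $M_t(\gamma)=|t^\gamma|/S^*(t)$. The Taylor coefficients of $\phi_t$ are $\pm c_\gamma M_t(\gamma)$, and $\sum_{v\in\mathcal V}M_t(v)=1$.

Write $\gamma\in N$ as $\sum\theta_vv+\tau$, where $\tau\in[0,\infty)^n$ and the sum is a convex combination of some of the vertices, with positive weights. Then
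$$M_t(\gamma)=|t^\tau|\prod_vM_t(v)^{\theta_v}.\tag{3}$$
Hence $M_t(\gamma)\le r^{|\tau|}\le r^{|\gamma|-D}$, where $D=\max_v|v|$. So all the $\phi_t$ are majorized by the single series $r^{-D}\sum|c_\gamma|r^{|\gamma|}u^\gamma$, which converges for $|u_i|\le3$. This proves (a).

For (b), pass to a subsequence along which each $t_i$ has constant sign and each $M_t(v)$, $v\in\mathcal V$, converges. By (3), $M_t$ converges pointwise on $N$ to a function $M$. This function vanishes outside $\operatorname{conv}\mathcal V$, since $\tau\ne0$ there. Also $\sum_vM(v)=1$. Thus $F=\{M>0\}$ is bounded and nonempty.

The limit $M$ inherits from $M_t$ the identity
$$M\big(\theta\gamma+(1-\theta)\gamma'\big)=M(\gamma)^\theta M(\gamma')^{1-\theta}\qquad(\gamma,\gamma'\in N,\ 0<\theta<1).$$
The left side is positive if and only if both factors on the right are. So $F$ is a face, and it is compact because it is bounded. The same identity shows that $\log M$ is affine on $F$. That is, $M(\gamma)=A|b^\gamma|$ on $F$ for some $A>0$ and $b_i\ne0$.

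Give $b_i$ the sign of $t_i$. Then the coefficient of $u^\gamma$ in $\phi_t$ tends to $Ac_\gamma b^\gamma$ if $\gamma\in F$, and to $0$ otherwise. Dominated convergence gives (b). ∎

**Lemma 2.** *There are $r,\delta\in(0,\frac12]$ with the following property. Let $B$ be the open ball of radius $\delta$ about $\mathbf 1$. For every $t\in\Omega_r$ and every unit vector $\omega\in\mathbb R^{n+1}$, the function $\Phi(u)=\omega\cdot(u,\phi_t(u))$ satisfies*
$$|\partial_\zeta^d\Phi|\ge\delta\quad\text{on }B$$
*for some unit vector $\zeta\in\mathbb R^n$ and some $1\le d\le k$.*

*Proof.* By Lemma 1(a), it suffices to find a uniform lower bound at the single point $u=\mathbf 1$ and then take $\delta$ small.

Suppose there is no such bound for any $r$. Then, along some sequence of pairs $(t,\omega)$ with $t\to0$, all derivatives of $\Phi$ of orders $1,\dots,k$ at $\mathbf 1$ tend to zero. (The operators $\partial_\zeta^d$ span all derivatives of order $d$.) Passing to a subsequence and using Lemma 1(b), we obtain a unit vector $(\omega',\omega_{n+1})$ such that the derivatives of orders $1,\dots,k$ of
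$$\omega'\cdot u+\omega_{n+1}A\,S_F(bu)$$
vanish at $\mathbf 1$. Here $\omega_{n+1}\ne0$, since otherwise $\omega'=0$ as well. So the derivatives of $S_F$ of orders $2,\dots,k$ vanish at $b$.

The face $F$ lies in a hyperplane $\kappa\cdot\gamma=\text{const}$ with all $\kappa_i>0$. Hence $S_F$ and each $\partial_iS_F$ are weighted homogeneous with weights $\kappa$. They have no constant term, because $S(0)=0$ and $\nabla S(0)=0$. A nonzero polynomial $R$ of this kind has positive weighted degree, so Euler's identity
$$\sum_i\kappa_iu_i\,\partial_iR=(\deg_\kappa R)\,R$$
shows that $R$ vanishes at its critical points.

Apply this at $b$, first to each $\partial_iS_F$ and then to $S_F$. We get $\nabla S_F(b)=0$ and $S_F(b)=0$. Thus $b$ is a zero of $S_F$ of order greater than $k\ge o(S)$, a contradiction. ∎

Fix these $r$, $\delta$ and $B$. For all $t\in\Omega_r$, $\psi\in C^1_c(B)$ and $\eta\in\mathbb R^{n+1}\setminus\{0\}$, we have
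$$\Big|\int e^{-i\eta\cdot(u,\phi_t(u))}\psi(u)\,du\Big|\lesssim\|\psi\|_{C^1}\,|\eta|^{-1/k}.\tag{4}$$
Indeed, this is trivial for $|\eta|\le1$. For $|\eta|>1$, apply Lemma 2 with $\omega=\eta/|\eta|$, and integrate first along the chords of $B$ parallel to $\zeta$. If $d\ge2$, use van der Corput's lemma. If $d=1$, integrate by parts once, using Lemma 1(a). Either way we gain the factor $|\eta|^{-1/d}\le|\eta|^{-1/k}$.

## 3. Proof of (A)

**Averaging.** Let $V=(-r/2,r/2)^n$. Choose $\chi\in C_c^\infty(B)$ with $\int\chi(u)(u_1\cdots u_n)^{-1}du=1$. For integrable $G$, the substitution $t\mapsto tu$ at fixed $u$ gives
$$\int G(t)\,dt=\iint G(tu)\chi(u)\,du\,dt.\tag{5}$$
Apply this to the integral defining $Tf$, for Schwartz $f$. If $u\in B$ and $tu\in V$, then all $|t_i|\le r$. Therefore
$$T=\int_{\Omega_r}T_t\,d\mu(t),\qquad T_tf(x)=\int f\big(x-(tu,S(tu))\big)\psi_t(u)\,du,\tag{6}$$
where $\psi_t(u)=K(tu)\chi(u)/w(t)$. Since $u_i\approx1$ and $w(tu)\approx w(t)$ on $B$, condition (1) gives $\|\psi_t\|_{C^1}\lesssim1$.

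**One piece.** The Fourier multiplier of $T_t$ at $\xi$ is the integral in (4), with $\psi=\psi_t$ and
$$\eta=(t_1\xi_1,\dots,t_n\xi_n,\,S^*(t)\xi_{n+1}).$$
It is therefore $O\big((\rho(t)|\xi|)^{-1/k}\big)$, where
$$\rho(t)=\min\big(|t_1|,\dots,|t_n|,S^*(t)\big)\le1.$$

Let $I=\sum_{\lambda=1,2,4,\dots}P_\lambda$ be the usual smooth dyadic frequency decomposition. Thus $P_\lambda$ localizes to $|\xi|\approx\lambda$ for $\lambda\ge2$, and $P_1$ localizes to $|\xi|\lesssim1$. The operator $P_\lambda T_t$ has norm $O(1)$ on every $L^q$, $1\le q\le\infty$. On $L^2$ it has norm $O((\lambda\rho(t))^{-1/k})$; for $\lambda=1$ this holds because $\rho\le1$. Interpolating $L^2$ with $L^1$ or $L^\infty$ gives
$$\|P_\lambda T_t\|_{p\to p}\lesssim\min\big(1,(\lambda\rho(t))^{-\sigma_p}\big)\le(\lambda\rho(t))^{-s}\qquad(0\le s\le\sigma_p).\tag{7}$$

**Summation.** Choose $s$ with $\beta<s<\min(g,\sigma_p)$. Bernstein's inequality $\|P_\lambda h\|_{L^p_\beta}\lesssim\lambda^\beta\|P_\lambda h\|_p$, together with (6) and (7), gives
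$$\|Tf\|_{L^p_\beta}\lesssim\Big(\sum_\lambda\lambda^{\beta-s}\Big)\Big(\int_{\Omega_r}\rho^{-s}\,d\mu\Big)\|f\|_p.\tag{8}$$
The sum converges. For the integral, use $\rho^{-s}\le(S^*)^{-s}+\sum_i|t_i|^{-s}$.

* The function $(S^*)^{-s}$ is $\mu$-integrable because $s<a_0$: sum the bound in (2) over the dyadic level sets of $S^*$.
* If $t_i$ belongs to the block $\mathbf t_j$, then $|t_i|^{-s}|\mathbf t_j|^{-\alpha_j}$ is locally integrable on $\mathbb R^{l_j}$. This follows in polar coordinates from $s<1$ and $s+\alpha_j<l_j$. The remaining factors of $w$ are locally integrable in their own blocks.

So the integral is finite, and (A) is proved. ∎

## 4. Proof of (B)

Suppose that $T:L^p\to L^p_\beta$ is bounded with $\beta>g$. Since $g<1$, we may decrease $\beta$ and assume $g<\beta<1$.

Write $Tf=f*\nu$, where $\nu\ge0$ is the image of $K(t)\,dt$ under $t\mapsto(t,S(t))$. The function $(1+|\xi|^2)^{\beta/2}\hat\nu(\xi)$ is an $L^p$ multiplier, so $|\hat\nu(\xi)|\lesssim|\xi|^{-\beta}$. For each coordinate vector $\mathbf e_i$ of $\mathbb R^{n+1}$ it follows that
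$$\nu\{|x_i|\le\varepsilon\}\lesssim\int e^{-x_i^2/(2\varepsilon^2)}\,d\nu(x)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\hat\nu\Big(\frac{y\,\mathbf e_i}{\varepsilon}\Big)e^{-y^2/2}\,dy\lesssim\varepsilon^\beta.\tag{9}$$
The last step uses $\beta<1$.

On a small cube $Q$ we have $K\ge cw$ almost everywhere. We also have $|S|\lesssim S^*$ there, by Lemma 1(a) at $u=\mathbf 1$. So (9) with $i=n+1$ gives
$$\mu\{t\in Q:S^*(t)<\varepsilon\}\lesssim\varepsilon^\beta,$$
and hence $\beta\le a_0$. If $t_i$ belongs to the block $\mathbf t_j$, then (9) gives, for small $\varepsilon$,
$$\varepsilon^{l_j-\alpha_j}\approx\mu\{t\in Q:|\mathbf t_j|<\varepsilon\}\lesssim\varepsilon^\beta,$$
and hence $\beta\le l_j-\alpha_j$. Thus $\beta\le g$, a contradiction. ∎

This completes the proof of the theorem.

## 5. Complement: a larger range

By (8), any improved bound for the pieces $T_t$ improves the theorem. Here is one such improvement.

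**Proposition.** *Part (A) holds for $0<\beta<\min\big(g,\frac1k,\frac1p,1-\frac1p\big)$.*

For $k=2$ this is (A), and for $k\ge3$ the region is strictly larger. In particular, if $g\le1/k$ and $K$ is as in (B), then the gain $g$ is optimal, up to the endpoint, for all $g\le1/p\le1-g$.

Regions with these sides are known for $n\le2$ [7, 9, 10], but I have not found the general statement in the literature. The proof uses the familiar device of separating the sizes of a second derivative; compare the damping in [2]. It also uses the one-dimensional sublevel set estimate [15]: if $\ell\ge1$ and $|h^{(\ell)}|\ge\delta$ on an interval, then the set where $|h|\le\varepsilon$ has length at most $C_\ell(\varepsilon/\delta)^{1/\ell}$.

*Proof.* Let $k\ge3$. It suffices to prove
$$\|P_\lambda T_t\|_{q\to q}\lesssim(\lambda\rho(t))^{-1/q}\qquad(k<q<\infty).\tag{10}$$
Indeed, choose $s=1/q$ strictly between $\beta$ and $\min(g,\frac1k,\frac1p,1-\frac1p)$. Then $q'<p<q$, so the bound (10) also holds on $L^p$, by duality and interpolation. Now (8) applies.

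Fix $t$, and apply Lemma 2 with $\omega$ normal to the graph of $\phi_t$ at $u=\mathbf 1$. Then $\nabla\Phi(\mathbf 1)=0$, so $d\ge2$ and $|\partial_\zeta^d\phi_t|\ge\delta$ on $B$. Put $h=\partial_\zeta^2\phi_t$.

If $d\ge3$, split $T_t=\sum_\varepsilon T_{t,\varepsilon}$ over dyadic $\varepsilon\lesssim1$, by inserting a smooth partition of unity $\vartheta(h(u)/\varepsilon)$ supported where $\varepsilon/2\le|h|\le2\varepsilon$. If $d=2$, keep $T_t$ as a single piece, labelled $\varepsilon=1$. The sublevel set estimate on chords parallel to $\zeta$ gives
$$\|T_{t,\varepsilon}\|_{\infty\to\infty}\lesssim\varepsilon^{1/(k-2)}.$$

We claim that the multiplier of $T_{t,\varepsilon}$ is $O((\varepsilon|\eta|)^{-1/2})$, with $\eta=(\eta',\eta_{n+1})$ as in §3. Let $c_1>0$ be a small constant.

* If $|\eta_{n+1}|\le c_1|\eta|$, the phase has derivative $\gtrsim|\eta|$ in the direction of $\eta'$. The amplitude has $C^1$ norm $O(1/\varepsilon)$. One integration by parts and the trivial bound give $O(\min(1,(\varepsilon|\eta|)^{-1}))$, which suffices.
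* Otherwise, the phase has second derivative $\gtrsim\varepsilon|\eta|$ in the direction $\zeta$ on the support of the amplitude. If $d\ge3$, Rolle's theorem splits each chord into $O(1)$ intervals on which $h$ is monotone. On each of them, the set $\varepsilon/2\le|h|\le2\varepsilon$ consists of at most two intervals, and the amplitude has variation $O(1)$. Van der Corput's lemma gives the claim. If $d=2$, that lemma applies to the whole chord.

Interpolating between $L^2$ and $L^\infty$, we obtain
$$\|P_\lambda T_{t,\varepsilon}\|_{q\to q}\lesssim(\varepsilon\lambda\rho)^{-1/q}\,\varepsilon^{\frac{1-2/q}{k-2}}=(\lambda\rho)^{-1/q}\,\varepsilon^{\frac{q-k}{q(k-2)}}.$$
Since $q>k$, summing in $\varepsilon$ proves (10). ∎

## Appendix: the exponent $a_0$

Nothing above depends on this appendix. For completeness, we derive the estimate by which [1] defines $a_0$:
$$\mu\{t\in(0,r)^n:S^*(t)<\varepsilon\}\approx\varepsilon^{a_0}|\log\varepsilon|^{d_0}\qquad(0<\varepsilon<\tfrac12),$$
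where $a_0>0$ and $d_0\in\{0,\dots,n-1\}$.

It is enough to treat small $\varepsilon$, and by scaling we may take $r=1$. Put $t_i=e^{-x_i}$. Then $S^*\approx e^{-H(x)}$ and $d\mu\approx e^{-L(x)}dx$, where
$$H(x)=\min_{v\in\mathcal V}v\cdot x,\qquad L(x)=\sum_ix_i-\sum_j\alpha_j\min_{i\in\text{block }j}x_i .$$
The function $L$ is convex, piecewise linear, homogeneous of degree one, and comparable to $|x|$ on $[0,\infty)^n$. So it has a positive minimum $a$ on the $n$-dimensional polyhedron $\Pi=\{x\ge0:H(x)\ge1\}$.

Let $W(y)$ be the volume of $\{x\in\Pi:L(x)\le a+y\}$. These sets are bounded parallel sections of a polyhedron in $\mathbb R^{n+1}$. The volume of such sections is piecewise polynomial of degree at most $n$. Moreover $W(0+)=0$, and $0<W(y)\lesssim(1+y)^n$ for $y>0$. Hence $W(y)\approx y^\ell$ near $0$ for some integer $1\le\ell\le n$. For large $R$,
$$\int_{x\ge0,\ H>R}e^{-L}\,dx=R^n\int_\Pi e^{-RL}\,dx=R^{n+1}e^{-aR}\int_0^\infty e^{-Ry}W(y)\,dy\approx R^{n-\ell}e^{-aR}.$$
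Taking $R=|\log\varepsilon|+O(1)$ gives the estimate, with $a_0=\min_\Pi L$ and $d_0=n-\ell$.
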